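\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Disordered Oscillator Systems]{A Short Proof of Localization for Disordered Quantum Oscillator Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the localization theorems of Nachtergaele, Sims and Stolz for quantum harmonic oscillator lattices with random spring constants. These assert exponential decay of static correlations at any disorder and, at large disorder or in one dimension, a zero-velocity Lieb-Robinson bound and exponential decay of dynamic correlations. The static results turn out to need no Anderson localization: the correlations are dominated pointwise by the Green function of a killed random walk. The dynamic results follow from spectral averaging applied to ratios of eigenfunction values. We treat ground states and thermal states, in finite and infinite volume. All bounds hold for first moments, including those for which the original proof gives fractional moments.
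\end{abstract}

\maketitle

\section{Introduction}

Coupled harmonic oscillators describe the small vibrations of a crystal. Two basic questions about them are how far a local disturbance travels and how far correlations reach in equilibrium. Without disorder, Lieb-Robinson bounds confine disturbances to a light cone \cite{LR,NRSS}, and a gap above the ground state makes correlations decay exponentially \cite{CE,NRSS}.

Nachtergaele, Sims and Stolz \cite{NSS} showed that random spring constants improve both statements. At any disorder, the averaged static correlations of ground and thermal states decay exponentially, even when the gap closes. At large disorder, or in one dimension, the same holds for dynamic correlations and for commutators, uniformly in time. Their main results are Theorems~6.1--6.3 of \cite{NSS} for finite systems and Theorems~7.1--7.3 for infinite ones. We prove all six, as Theorems~\ref{thm:static}, \ref{thm:dynamic} and \ref{thm:infinite} below.

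The quantities in question are matrix elements of functions of an Anderson Hamiltonian $h$. These functions blow up like $h^{-1/2}$ or $h^{-1}$ at energy zero, where the spectrum may begin. The proof in \cite{NSS} quotes fractional moment localization in three regimes: large disorder \cite{AM}, the band edge \cite{ASFH}, and one dimension. It also quotes the passage from fractional moments to eigenfunction correlators \cite{Aiz,ASFH}. It then handles the singularity by cutting the spectrum into infinitely many intervals, and reaches static correlations through a contour integral and a Combes-Thomas estimate. Later work on this model builds on these bounds \cite{NSS2,ARSS1,ARSS2,AR}, and we know of no other derivation of them.

Our proof quotes no localization theorem and never cuts the spectrum. It rests on two observations.

The first is that the static covariances have a sign. Position covariances are non-negative, and momentum covariances between different sites are non-positive. It follows that
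\[
0\le \langle q_xq_y\rangle_\beta\le \mathrm{const}\cdot h^{-1}(x,y)
\]
for almost every realization of the disorder. The right side is the Green function of a random walk killed by the potential. Its average decays because a walk from $x$ to $y$ must survive at $|x-y|$ different sites. This replaces band edge localization, the contour integral and the Combes-Thomas estimate.

The second is that an eigenfunction $\psi$ with $|\psi(y)|\le|\psi(x)|$ satisfies
\[
|\psi(x)\psi(y)|=|\psi(x)|^2\min\{1,|\psi(y)/\psi(x)|\}.
\]
As a function of the energy, the ratio on the right does not involve the potential at $x$. Averaging over that potential turns the weights $|\psi(x)|^2$ into Lebesgue measure, for which the singularity $E^{-1/2}$ is integrable. A short induction bounds the ratio at large disorder, and this already gives the zero-velocity Lieb-Robinson bound. The stronger singularity of thermal states is removed by H\"older's inequality and the random walk bound.

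The individual tools are known. Decay of the Green function in a non-negative random potential is a well-studied subject, see \cite{Zer,DGM}. The sign properties we use belong to the theory of $M$-matrices \cite{Ando}. Spectral averaging is used as in Simon and Wolff \cite{SW}. Lemma~\ref{lem:average} is a variant of Aizenman's argument \cite{Aiz}, see also \cite[Chapter~7]{AW}, in which comparing $|\psi(x)|$ with $|\psi(y)|$ replaces an interpolation step. The induction at large disorder is the depleted resolvent argument of \cite{Hun,Sch}. In one dimension we use the operators of Kunz and Souillard \cite{KS}, see also \cite{Sim,CFKS}, with a direct estimate of their norm. What we add is the reduction of the oscillator theorems to these few steps.

Section~\ref{sec:model} introduces the model, and Section~\ref{sec:reduction} bounds the many-body quantities in terms of $h$. The main theorems are in Section~\ref{sec:applications} and are extended to infinite systems in Section~\ref{sec:infinite}. Section~\ref{sec:conclusion} is a summary. The two observations above are carried out in Appendices~\ref{app:green} and \ref{app:efc}.

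\section{The oscillator system}\label{sec:model}

Let $d,L\ge1$ and $\Lambda=\Lambda_L=[-L,L]^d\cap\Z^d$. We write $|\cdot|$ for the $1$-norm, $x\sim y$ for nearest neighbors, and $A(x,y)=\langle\delta_x,A\delta_y\rangle$. On $L^2(\R^\Lambda)$ consider
\begin{equation}\label{eq:H}
H=\sum_{x\in\Lambda}\Big(\frac{p_x^2}{2m}+\frac{k_x}{2}q_x^2\Big)+\lambda\sum_{\{x,y\}\subset\Lambda,\ x\sim y}(q_x-q_y)^2 .
\end{equation}
Our standing hypothesis is Assumption A.3 of \cite{NSS}.

\medskip
{\bf Assumption A.1:} The constants $m$ and $\lambda$ are positive. The $k_x$ are i.i.d., with a bounded density supported in $[0,k_{\max}]$, $k_{\max}<\infty$.
\medskip

Put $\omega_x=k_x/2\lambda$ and let $\rho$ be its density. The dilation $q\to aq$, $p\to p/a$ with $a=(2m\lambda)^{-1/4}$ turns $H$ into a constant multiple of
\begin{equation}\label{eq:Hnormal}
p^Tp+q^Thq,\qquad \langle F,hF\rangle=\sum_{\{x,y\}\subset\Lambda,\ x\sim y}|F(x)-F(y)|^2+\sum_{x\in\Lambda}\omega_x|F(x)|^2 .
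\end{equation}
This rescales time, temperature, positions and momenta by fixed factors, so from now on $H$ denotes \eqref{eq:Hnormal}. We work on the almost sure event that all $\omega_x>0$. Then $0<h\le M:=4d+k_{\max}/2\lambda$. The results on dynamics require in addition:

\medskip
{\bf Assumption A.2:} Either $d=1$, or the disorder is large in the sense that $32d^2\|\rho\|_\infty<1$.
\medskip

Let $\tau_t(A)=e^{itH}Ae^{-itH}$, and let $\langle\cdot\rangle_\beta$ be the Gibbs state at inverse temperature $\beta\in(0,\infty]$. The value $\beta=\infty$ gives the ground state, with $1/\beta=0$ and $\coth\infty=1$. Identify $f:\Lambda\to\C$ with the real column vector $(\RE f,\IM f)$. The Weyl operators are
\[
W(f)=\exp\Big(i\sum_x\big(\RE f(x)\,q_x+\IM f(x)\,p_x\big)\Big).
\]

In a real orthonormal eigenbasis of $h$, the Hamiltonian is a sum of independent oscillators $P^2+\gamma^2Q^2$, one for each eigenvalue $\gamma^2$. Such an oscillator evolves by the matrix $R_t$, and its Gibbs state is centered Gaussian with two-point matrix $\Gamma_\beta$, where
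\[
R_t(\gamma^2)=\begin{pmatrix}\cos2t\gamma&\gamma^{-1}\sin2t\gamma\\-\gamma\sin2t\gamma&\cos2t\gamma\end{pmatrix},\qquad
\Gamma_\beta(\gamma^2)=\frac12\begin{pmatrix}\gamma^{-1}\coth\beta\gamma&i\\-i&\gamma\coth\beta\gamma\end{pmatrix}.
\]
These are textbook formulas, see e.g.\ \cite[Section~5.2]{BR}. Returning to the original basis, they say that
\begin{equation}\label{eq:twopoint}
\begin{pmatrix}\langle\tau_t(q_x)q_y\rangle_\beta&\langle\tau_t(q_x)p_y\rangle_\beta\\ \langle\tau_t(p_x)q_y\rangle_\beta&\langle\tau_t(p_x)p_y\rangle_\beta\end{pmatrix}=(R_t\Gamma_\beta)(h)(x,y),
\end{equation}
where the right side is understood entry by entry. With $f_t=R_t(h)^Tf$ and $S_\beta(f,g)=f^T\Gamma_\beta(h)g$, they also give
\begin{equation}\label{eq:weyl}
\begin{gathered}
\tau_t(W(f))=W(f_t),\qquad \langle W(f)\rangle_\beta=e^{-\frac12S_\beta(f,f)},\\
W(f)W(g)=e^{-i\IM S_\beta(f,g)}\,W(f+g).
\end{gathered}
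\end{equation}
Here $\RE S_\beta$ is a non-negative symmetric form, and $\IM S_\beta(f,g)=\frac12\IM\langle f,g\rangle$ is antisymmetric and independent of $\beta$.

\section{Reduction to the one-particle operator}\label{sec:reduction}

This section is deterministic and applies to any real symmetric matrix with $0<h\le M$.

\subsection{Positions and momenta}

Let $D_\beta(x,y;t)$ be the sum of the absolute values of the four entries of \eqref{eq:twopoint}. With $P_E$ the eigenprojections of $h$, define the eigenfunction correlators
\[
Q_\alpha(x,y)=\sum_{E\in\sigma(h)}E^\alpha|P_E(x,y)|=\sup_{|u|\le1}\big|(h^\alpha u(h))(x,y)\big|,
\]
and set $\varphi_\beta(s)=s^{-1/2}\coth(\beta s^{1/2})$.

\begin{lemma}\label{lem:pq}
For $x,y\in\Lambda$ and $c,c'\in\{q,p\}$,
\begin{align}
D_\beta(x,y;0)&=\tfrac12|\varphi_\beta(h)(x,y)|+\tfrac12|(h\varphi_\beta(h))(x,y)|+\delta_{xy},\label{eq:Dstatic}\\
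\sup_tD_\beta(x,y;t)&\le\tfrac12(1+M^{1/2})^2\big(Q_{-1/2}(x,y)+\beta^{-1}Q_{-1}(x,y)\big),\label{eq:Ddynamic}\\
\|[\tau_t(c_x),c'_y]\|&\le2D_\infty(x,y;t).\label{eq:pqcomm}
\end{align}
\end{lemma}

\begin{proof}
Since $R_0=I$, \eqref{eq:Dstatic} is read off from $\Gamma_\beta$. The four entries of $2R_t\Gamma_\beta$ are bounded by $\coth\beta\gamma$ times $\gamma^{-1}$, $1$, $1$ and $\gamma$. These factors add up to $(1+\gamma)^2/\gamma$, and $\coth z\le1+1/z$, which gives \eqref{eq:Ddynamic}. The commutator in \eqref{eq:pqcomm} is a scalar, so it equals its expectation $2i\IM\langle\tau_t(c_x)c'_y\rangle_\infty$.
\end{proof}

\subsection{Weyl operators}

The correlations of Weyl operators are
\[
C_\beta(f,g;t)=\langle\tau_t(W(f))W(g)\rangle_\beta-\langle\tau_t(W(f))\rangle_\beta\langle W(g)\rangle_\beta .
\]

\begin{lemma}\label{lem:weyl}
For all $f,g:\Lambda\to\C$,
\begin{align*}
\|[\tau_t(W(f)),W(g)]\|&\le2\sum_{x,y}|f(x)||g(y)|D_\infty(x,y;t),\\
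|C_\beta(f,g;t)|&\le\sum_{x,y}|f(x)||g(y)|D_\beta(x,y;t).
\end{align*}
\end{lemma}

\begin{proof}
The number $S=S_\beta(f_t,g)=f^T(R_t\Gamma_\beta)(h)g$ is bounded in modulus by the second sum. By \eqref{eq:weyl}, the commutator has norm $2|\sin\IM S|\le2|S|$, and here we may take $\beta=\infty$. Also by \eqref{eq:weyl},
\[
C_\beta(f,g;t)=e^{-a-S}-e^{-a},\qquad a=\tfrac12S_\beta(f_t,f_t)+\tfrac12S_\beta(g,g)\ge0,
\]
and $\RE(a+S)=\frac12S_\beta(f_t+g,f_t+g)\ge0$. The exponential is $1$-Lipschitz on the left half plane, so $|C_\beta(f,g;t)|\le|S|$.
\end{proof}

\begin{remark}
These lemmas also contain the conditional theorems in Sections~3--5 of \cite{NSS}, which allow variable masses and couplings and assume that some $\E(Q_\alpha^r)$, $0<r\le1$, decays exponentially. The substitution $q_x\to(2m_x)^{-1/2}q_x$, $p_x\to(2m_x)^{1/2}p_x$ brings that Hamiltonian to the form $p^Tp+q^Thq$. The Weyl quantities are at most $2$, and $\min\{2,\sum a_j\}\le2^{1-r}\sum a_j^r$ for $a_j\ge0$. For the three entries of \eqref{eq:twopoint} that involve a momentum, the proof of \eqref{eq:Ddynamic} gives $Q_0$ and $Q_{-1/2}$ in place of $Q_{-1/2}$ and $Q_{-1}$.
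\end{remark}

\section{Applications}\label{sec:applications}

We now state the main results. The constants $C<\infty$ and $\mu>0$ depend only on $d$ and $\rho$, and may change from line to line. In particular, they do not depend on $L$, $\beta$, $x$, $y$, $f$ or $g$. The first theorem holds in every dimension and at every disorder.

\begin{theorem}\label{thm:static}
Assume {\bf A.1}. For all $L\ge1$, $\beta\in(0,\infty]$, $x,y\in\Lambda_L$ and $f,g:\Lambda_L\to\C$,
\begin{align}
\E\,D_\beta(x,y;0)&\le C(1+\beta^{-1})e^{-\mu|x-y|},\label{eq:static1}\\
\E\,|C_\beta(f,g;0)|&\le C(1+\beta^{-1})\sum_{x,y}|f(x)||g(y)|e^{-\mu|x-y|}.\label{eq:static2}
\end{align}
\end{theorem}

\begin{proof}
Let $G=h^{-1}$. The entries of $h$ are at most $M$ in modulus and vanish at distance greater than one. Hence \eqref{eq:Dstatic} and Proposition~\ref{prop:compare} give
\[
D_\beta(x,y;0)\le\delta_{xy}+\tfrac12(1+M)(M^{1/2}+\beta^{-1})\sum_{z\in\Lambda,\ |z-x|\le1}G(z,y).
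\]
Proposition~\ref{prop:green} now yields \eqref{eq:static1}, and Lemma~\ref{lem:weyl} yields \eqref{eq:static2}.
\end{proof}

The second theorem contains the zero-velocity Lieb-Robinson bounds.

\begin{theorem}\label{thm:dynamic}
Assume {\bf A.1} and {\bf A.2}. For all $L,\beta,x,y,f,g$ as above and $c,c'\in\{q,p\}$,
\begin{align}
\E\Big(\sup_{t\in\R}\|[\tau_t(W(f)),W(g)]\|\Big)&\le C\sum_{x,y}|f(x)||g(y)|e^{-\mu|x-y|},\label{eq:LRweyl}\\
\E\Big(\sup_{t\in\R}\|[\tau_t(c_x),c'_y]\|\Big)&\le Ce^{-\mu|x-y|},\label{eq:LRpq}\\
\E\Big(\sup_{t\in\R}D_\beta(x,y;t)\Big)&\le C(1+\beta^{-1})e^{-\mu|x-y|},\label{eq:dyn1}\\
\E\Big(\sup_{t\in\R}|C_\beta(f,g;t)|\Big)&\le C(1+\beta^{-1})\sum_{x,y}|f(x)||g(y)|e^{-\mu|x-y|}.\label{eq:dyn2}
\end{align}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:efc} with $\alpha=-\frac12$ and $\alpha=-1$, inserted in \eqref{eq:Ddynamic}, gives \eqref{eq:dyn1}. The other three bounds follow from it by \eqref{eq:pqcomm} and Lemma~\ref{lem:weyl}.
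\end{proof}

\begin{remark}\label{rem:fractional}
For thermal states, and in one dimension, several bounds in \cite{NSS} carry an exponent $\frac12$ on the quantity averaged, on $|f(x)||g(y)|$, or on both. They follow from ours by $\E X^{1/2}\le(\E X)^{1/2}$ and $(\sum a_j)^{1/2}\le\sum a_j^{1/2}$, together with $X\le\sqrt2X^{1/2}$ for the Weyl quantities. Thus Theorem~\ref{thm:static} implies Theorem~6.1 of \cite{NSS}, and Theorem~\ref{thm:dynamic} implies Theorems~6.2 and 6.3.
\end{remark}

\section{Results in infinite volume}\label{sec:infinite}

In this section $h$ is the operator \eqref{eq:Hnormal} on $\ell^2(\Z^d)$, and $h_L$ is its version on $\Lambda_L$. Let $\nu_{xy}$ be the spectral measure of $h$ for the pair $\delta_x,\delta_y$, and $\nu_x=\nu_{xx}$.

For $\varepsilon>0$, the vector $F=(h+\varepsilon)^{-1}\delta_x$ satisfies $F(x)=\langle F,(h+\varepsilon)F\rangle\ge\omega_xF(x)^2$. Letting $\varepsilon\downarrow0$, we get
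\begin{equation}\label{eq:domain}
\int s^{-1}\,d\nu_x(s)\le\omega_x^{-1}<\infty .
\end{equation}
The entries of $R_t\Gamma_\beta$ are continuous for $s>0$ and are $O(1/s)$ at zero. Since $|\nu_{xy}|\le\frac12(\nu_x+\nu_y)$, the right side of \eqref{eq:twopoint} is defined by absolutely convergent integrals, and it defines $D_\beta$.

As in \cite[Section~7]{NSS}, the formulas \eqref{eq:weyl} are the definitions of the Weyl algebra over $\ell^2(\Z^d)$, of its dynamics, and of its ground and thermal states. Here $\langle W(f)\rangle_\beta=0$ if $S_\beta(f,f)=\infty$. By \eqref{eq:domain}, finitely supported $f$ have $S_\beta(f,f)<\infty$, and then $S_\beta(f_t,f_t)=S_\beta(f,f)$. Lemma~\ref{lem:weyl} therefore holds for finitely supported $f,g$, with the same proof. Its commutator bound extends to all $f,g\in\ell^2(\Z^d)$ by truncation, because the norm of the commutator is $2|\sin(\frac12\IM\langle f_t,g\rangle)|$ and $R_t(h)$ is bounded.

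\begin{theorem}\label{thm:infinite}
Assume {\bf A.1}. Then \eqref{eq:static1} and \eqref{eq:static2} hold on $\Z^d$ for finitely supported $f,g$. If {\bf A.2} also holds, then so do \eqref{eq:dyn1} and \eqref{eq:dyn2} for finitely supported $f,g$, and \eqref{eq:LRweyl} for all $f,g\in\ell^2(\Z^d)$.
\end{theorem}

\begin{proof}
It suffices to prove \eqref{eq:static1} and \eqref{eq:dyn1}. For $0<\varepsilon\le1$, let $D_\beta^{L,\varepsilon}$ be the quantity $D_\beta$ formed with $h_L+\varepsilon$. This operator has the shifted potential $\omega_x+\varepsilon$. The constants in the appendices depend on $\rho$ only through $\|\rho\|_\infty$, $|\hat\rho|$ and upper bounds for $M$ and for the number $\bar\theta$ in Proposition~\ref{prop:green}. The shift preserves the first two, raises $M$ by at most one, and lowers $\bar\theta$. So the finite volume bounds hold for $D_\beta^{L,\varepsilon}$ uniformly in $L$ and $\varepsilon$.

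Let $\phi$ be an entry of $R_t\Gamma_\beta$. The $h_L$, extended by zero, are uniformly bounded and converge strongly to $h$. Hence $\phi(h_L+\varepsilon)(x,y)\to\phi(h+\varepsilon)(x,y)$ as $L\to\infty$. By \eqref{eq:domain} and dominated convergence, this tends to $\phi(h)(x,y)$ as $\varepsilon\downarrow0$. Thus $D_\beta=\lim_n\lim_LD_\beta^{L,1/n}$ for every $t$, and
\[
\sup_tD_\beta\le\liminf_n\,\liminf_L\,\sup_tD_\beta^{L,1/n}.
\]
Fatou's lemma gives both bounds.
\end{proof}

By Remark~\ref{rem:fractional}, this implies Theorems~7.1--7.3 of \cite{NSS} and their ground state analogues.

\section{Conclusion}\label{sec:conclusion}

In this model, static clustering is a consequence of positivity. The quantum covariances are dominated by the Green function at the single energy zero, and no information about eigenfunctions enters. In particular, we neither use nor reprove localization at the band edge.

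Localization is needed only for the dynamics. There the singularity at the bottom of the spectrum costs little: spectral averaging absorbs it for commutators and ground states, and H\"older's inequality absorbs it for thermal states. The resulting bounds hold for first moments, with decay rates independent of the temperature.

\appendix

\section{The Green function at zero energy}\label{app:green}

In both appendices $\Lambda=\Lambda_L$, Assumption {\bf A.1} holds, and $G=h^{-1}$.

Let $(X_n)$ be the walk on $\Lambda$ which picks one of the $2d$ directions uniformly at each step, and stays put if that step would leave $\Lambda$. If $P$ is its transition matrix, then
\[
h+a=(2d+\omega+a)-2dP .
\]
Expanding in powers of $P$ shows that $(h+a)^{-1}$ has non-negative entries for every $a\ge0$. Set $\theta_x=2d/(2d+\omega_x)$.

\begin{proposition}\label{prop:green}
Let $\bar\theta=\E\,\theta_0<1$. Then $\E\big(G(x,y)^2\big)\le C\,\bar\theta^{\,(|x-y|-2)_+}$ for all $x,y\in\Lambda$, where $C$ depends only on $\|\rho\|_\infty$.
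\end{proposition}

\begin{proof}
The function $F=G\delta_y$ satisfies $F(x)=\theta_x(PF)(x)$ for $x\ne y$. Iterate this up to the time $T$ at which the walk first hits $y$, which is almost surely finite. With $\mathbf{E}_x$ the expectation over walks started at $x$, we obtain
\begin{equation}\label{eq:walk}
G(x,y)=G(y,y)\,\mathbf{E}_x\prod_{n<T}\theta_{X_n}.
\end{equation}

Next, for $z\in\Lambda$, write $F(y)$ as $F(z)$ plus the increments of $F$ along a shortest path from $z$ to $y$. Cauchy-Schwarz and \eqref{eq:Hnormal} give
\[
F(y)^2\le\big(|y-z|+\omega_z^{-1}\big)\langle F,hF\rangle=\big(|y-z|+\omega_z^{-1}\big)F(y).
\]
Since $L\ge1$, there is a set $B\subset\Lambda$ of three sites within distance $2$ of $y$. Therefore
\[
G(y,y)\le Y:=2+1/\max_{z\in B}\omega_z .
\]
We have $\E Y^2\le C$, because $\PP(\max_B\omega_z<s)\le(\|\rho\|_\infty s)^3$.

The last factor in \eqref{eq:walk} is at most one, so $G(x,y)^2\le Y^2\,\mathbf{E}_x\prod_{n<T}\theta_{X_n}$. Fix a trajectory. Before time $T$ it visits a site at each of the distances $3,\dots,|x-y|$ from $y$. Keep one factor $\theta$ for each of these distances and bound all others by one. The factors kept are independent of each other and of $Y$. Averaging over the disorder gives the claim.
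\end{proof}

\begin{proposition}\label{prop:compare}
For all $\beta\in(0,\infty]$ and $x,y\in\Lambda$,
\[
0\le\varphi_\beta(h)(x,y)\le(M^{1/2}+\beta^{-1})\,G(x,y).
\]
\end{proposition}

\begin{proof}
Let $\beta<\infty$; the case $\beta=\infty$ follows by taking a limit. The partial fraction expansion of $\coth$ gives
\[
\varphi_\beta(h)=\frac1\beta\sum_{n\in\Z}\big(h+(\pi n/\beta)^2\big)^{-1},
\]
so $\varphi_\beta(h)$ has non-negative entries. Since $h(h+a)^{-1}=I-a(h+a)^{-1}$, it also shows that $A=h\varphi_\beta(h)$ has non-positive entries off the diagonal. Hence
\[
\varphi_\beta(h)(x,y)=\sum_zG(x,z)A(z,y)\le G(x,y)A(y,y).
\]
Finally $A(y,y)\le\|A\|\le M^{1/2}+\beta^{-1}$, by $\coth z\le1+1/z$.
\end{proof}

\section{Eigenfunction correlators}\label{app:efc}

For $A\subset\Lambda$, let $h_A$ be the principal submatrix of $h$ indexed by $A$. Let $x\in A$ and $E\in\C\setminus\sigma(h_{A\setminus\{x\}})$. There is a unique function $r=r_{A,x}(\cdot\,;E)$ on $A$ with
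\[
r(x)=1,\qquad (h_A-E)r=0\ \text{ on }A\setminus\{x\}.
\]
It does not depend on $\omega_x$. Consequently $(h_A-E)r=(\omega_x-c_{A,x})\delta_x$ with a number $c_{A,x}$ that does not depend on $\omega_x$ either. If also $E\notin\sigma(h_A)$, then
\begin{equation}\label{eq:schur}
(h_A-E)^{-1}\delta_x=\frac{r_{A,x}}{\omega_x-c_{A,x}} .
\end{equation}
For fixed real $E$, all the matrices $h_A-E$ are almost surely invertible, since their determinants are non-zero polynomials in $\omega$. Define
\[
F_{xy}(E)=\min\{1,|r_{\Lambda,x}(y;E)|\},
\]
and put $F_{xy}(E)=1$ when $E\in\sigma(h_{\Lambda\setminus\{x\}})$. This function does not depend on $\omega_x$.

\begin{lemma}\label{lem:average}
For $\alpha>-1$ and $x,y\in\Lambda$,
\[
\E\,Q_\alpha(x,y)\le\|\rho\|_\infty\int_0^ME^\alpha\,\E\big(F_{xy}(E)+F_{yx}(E)\big)\,dE .
\]
\end{lemma}

\begin{proof}
Let $h\psi=E\psi$. If $E\notin\sigma(h_{\Lambda\setminus\{x\}})$, then $\psi=\psi(x)r_{\Lambda,x}$. So, whether or not $E$ is exceptional, $|\psi(y)|\le|\psi(x)|$ implies $|\psi(x)\psi(y)|\le|\psi(x)|^2F_{xy}(E)$. In the opposite case, exchange $x$ and $y$. Summing over an orthonormal eigenbasis gives
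\begin{equation}\label{eq:pointwise}
Q_\alpha(x,y)\le\int E^\alpha F_{xy}(E)\,d\nu_x(E)+\int E^\alpha F_{yx}(E)\,d\nu_y(E),
\end{equation}
where $\nu_x$ is the spectral measure of $h$ for $\delta_x$.

Fix all variables except $\omega_x$, and let $\bar\nu$ be the average of $\nu_x$ over $\omega_x$. For $\IM\zeta>0$, \eqref{eq:schur} gives $\int(E-\zeta)^{-1}d\nu_x(E)=(\omega_x-c)^{-1}$, where $c$ does not depend on $\omega_x$ and necessarily $\IM c>0$. Thus
\[
\frac1\pi\int\IM\frac{1}{E-\zeta}\,d\bar\nu(E)=\frac1\pi\int\rho(v)\IM\frac1{v-c}\,dv\le\|\rho\|_\infty .
\]
The left side is the Poisson integral of $\bar\nu$. Letting $\IM\zeta\downarrow0$ shows $d\bar\nu\le\|\rho\|_\infty\,dE$. Apply this to the first term of \eqref{eq:pointwise}, and its analogue for $\omega_y$ to the second.
\end{proof}

It remains to bound $\E F_{xy}(E)$ at a fixed real energy. We use that, for all $c\in\R$,
\begin{equation}\label{eq:kappa}
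\int\rho(v)|v-c|^{-1/2}\,dv\le\kappa:=(8\|\rho\|_\infty)^{1/2}.
\end{equation}
Indeed, the integral is largest when $\rho$ equals $\|\rho\|_\infty$ on an interval centered at $c$. The large disorder condition in {\bf A.2} says precisely that $2d\kappa<1$.

\begin{lemma}\label{lem:large}
If $2d\kappa<1$, then $\E F_{xy}(E)\le(2d\kappa)^{|x-y|}$ for all $E\in\R$ and $x,y\in\Lambda$.
\end{lemma}

\begin{proof}
We show by induction on $|A|$ that $\E|r_{A,x}(y)|^{1/2}\le(2d\kappa)^{|x-y|}$ for all $x,y\in A$. This suffices, as $\min\{1,s\}\le s^{1/2}$.

The case $y=x$ is trivial. Otherwise let $A'=A\setminus\{x\}$. The restriction $r$ of $r_{A,x}$ to $A'$ solves $(h_{A'}-E)r=\sum_{z\in A',\,z\sim x}\delta_z$. By \eqref{eq:schur},
\[
r_{A,x}(y)=\sum_{z\in A',\ z\sim x}\frac{r_{A',z}(y)}{\omega_z-c_{A',z}} .
\]
Use subadditivity of the square root, and in the term indexed by $z$ integrate first over $\omega_z$. By \eqref{eq:kappa} and the induction hypothesis,
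\[
\E|r_{A,x}(y)|^{1/2}\le\kappa\sum_{z\in A',\ z\sim x}\E|r_{A',z}(y)|^{1/2}\le2d\kappa\,(2d\kappa)^{|x-y|-1}.\qedhere
\]
\end{proof}

The next lemma is needed only for one-dimensional systems without large disorder.

\begin{lemma}\label{lem:oned}
If $d=1$, then $\E F_{xy}(E)\le Ce^{-\mu|x-y|}$ for all $E\in\R$ and $x,y\in\Lambda$.
\end{lemma}

\begin{proof}
On $L^2(\R)$, with norm $\|\cdot\|$, define
\[
(U\phi)(v)=|v|^{-1}\phi(1/v),\qquad(K\phi)(w)=\int\rho(v+w+E-2)\phi(v)\,dv .
\]
The operator $U$ is unitary, and $\|K\phi\|_\infty\le\|\rho\|_\infty^{1/2}\|\phi\|$ by Cauchy-Schwarz. Moreover $|\widehat{K\phi}(\xi)|=|\hat\rho(\xi)||\hat\phi(-\xi)|$, where $\hat\rho$ is the characteristic function of $\rho$ and $\phi\mapsto\hat\phi$ is the unitary Fourier transform. In particular $\|K\|\le1$.

We first show that $\|KUK\|<1$ uniformly in $E$. Let $\Pi$ project onto the frequencies $|\xi|\ge\pi/16$. The number $a=1-\sup_{|\xi|\ge\pi/16}|\hat\rho(\xi)|^2$ is positive, since $|\hat\rho|$ is continuous, less than one for $\xi\ne0$, and vanishes at infinity. By Plancherel's theorem,
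\begin{equation}\label{eq:loss}
a\|\Pi K\phi\|^2\le a\|\Pi\phi\|^2\le\|\phi\|^2-\|K\phi\|^2 .
\end{equation}
By Cauchy-Schwarz in frequency, $\|(I-\Pi)\psi\|_\infty\le\frac14\|\psi\|$ for every $\psi\in L^2(\R)$. Hence $\int_{-1}^1|\psi|^2\le\frac14\|\psi\|^2+2\|\Pi\psi\|^2$. Add the same inequality for $U\psi$. Since $\int_{-1}^1|U\psi|^2=\int_{|v|\ge1}|\psi|^2$, the result is
\[
\|\psi\|^2\le4\big(\|\Pi\psi\|^2+\|\Pi U\psi\|^2\big).
\]
Take $\psi=K\phi$, and apply \eqref{eq:loss} to $\phi$ and to $UK\phi$. This gives
\[
\|KUK\phi\|^2\le\|K\phi\|^2\le\frac4a\big(\|\phi\|^2-\|KUK\phi\|^2\big),
\]
so $\|KUK\|\le\eta:=(1+a/4)^{-1/2}<1$.

By reflection we may now assume $n=y-x\ge1$. Put $w_{L+1}=1$ and
\[
w_z=(\omega_z+2-E-w_{z+1})^{-1},\qquad z=L,L-1,\dots,x+1 .
\]
These are almost surely finite, and $w_z$ depends only on $\omega_z,\dots,\omega_L$. Solving the equation for $r=r_{\Lambda,x}$ from the right endpoint gives $r(z)=w_zr(z-1)$, so $r(y)=w_{x+1}\cdots w_y$. For $\phi\ge0$, the substitution $v=1/w_z$ shows
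\[
\int\rho(\omega_z)\,|w_z|\,\phi(w_z)\,d\omega_z=(KU\phi)(w_{z+1}).
\]
Choose $\phi(w)=(1+|w|)^{-1}$ and integrate over $\omega_{x+1},\dots,\omega_y$, in this order:
\[
\E\big(|r(y)|\,\phi(w_{x+1})\big)\le\|(KU)^n\phi\|_\infty\le\|\rho\|_\infty^{1/2}\,\eta^{\lfloor(n-1)/2\rfloor}\|\phi\| .
\]
Finally, by H\"older's inequality,
\[
\E F_{xy}(E)\le\E|r(y)|^{1/3}\le\Big(\E\big(|r(y)|\,\phi(w_{x+1})\big)\Big)^{1/3}\Big(\E(1+|w_{x+1}|)^{1/2}\Big)^{2/3},
\]
and the last expectation is at most $1+\kappa$ by \eqref{eq:kappa}.
\end{proof}

\begin{proposition}\label{prop:efc}
Assume {\bf A.1} and {\bf A.2}. For every $\alpha>-2$ there are $C_\alpha<\infty$ and $\mu_\alpha>0$ such that, for all $L\ge1$ and $x,y\in\Lambda_L$,
\[
\E\,Q_\alpha(x,y)\le C_\alpha e^{-\mu_\alpha|x-y|}.
\]
\end{proposition}

\begin{proof}
For $\alpha>-1$, combine Lemma~\ref{lem:average} with Lemma~\ref{lem:large} or Lemma~\ref{lem:oned}. For $-2<\alpha\le-1$, H\"older's inequality in the eigenvalue sum and in the disorder gives
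\[
\E\,Q_\alpha\le(\E\,Q_0)^{1-|\alpha|/2}\,(\E\,Q_{-2})^{|\alpha|/2}.
\]
The first factor decays exponentially by the case already proved. Since $2|P_E(x,y)|\le P_E(x,x)+P_E(y,y)$, we have
\[
2Q_{-2}(x,y)\le\|G\delta_x\|^2+\|G\delta_y\|^2=\sum_z\big(G(z,x)^2+G(z,y)^2\big).
\]
By Proposition~\ref{prop:green}, the expectation of this sum is bounded uniformly in $L$, $x$ and $y$.
\end{proof}

\end{document}
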